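\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\wt}{\widetilde}

\title{Blocky Matrices and Group Idempotents: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Carenini's theorem that an integer-valued kernel with an equivariant $\gamma$-factorization is a signed sum of $2^{O(\gamma^4)}$ equivariant equality kernels. This theorem contains both the blocky decomposition of idempotent Schur multipliers and the quantitative idempotent theorem for locally compact groups. We write each column as a sum of indecomposable functions, and show by pigeonholing and averaging that few of these are nonzero at any given row. The proof uses no Littlestone dimension, martingales or compactness. It also removes the finiteness hypothesis from the theorem, and shows that $2\gamma^2$ distinct subgroups suffice in the non-abelian idempotent theorem.
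\end{abstract}

\section{Introduction}

\subsection{Two kinds of equality test}

A Boolean matrix is \emph{blocky} if its support is a union of rectangles, no two of which share a row or a column. If we label rows and columns by the rectangle they meet, such a matrix tests whether two labels are equal. A coset $aH$ in a group gives a test of the same kind, since $x^{-1}y\in aH$ says that $xaH=yH$.

Each of these objects is the building block of a structure theorem. Beke, Goh, Hatami, Jaffe and Naylor \cite{BGHJN}, building on work of Goh and Hatami \cite{GH}, showed that a Boolean matrix of factorization norm $\gamma$ is a signed sum of $2^{O(\gamma^6)}$ blocky matrices. Cohen \cite{Cohen} and Host \cite{Host} showed that an idempotent in the Fourier--Stieltjes algebra of a locally compact group is a finite signed sum of indicators of open cosets. Green and Sanders \cite{GS} bounded the number of terms for abelian groups, and Sanders \cite{SandersNA} did so for finite groups.

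Carenini \cite{Car} derived both structure theorems, with the bound $2^{O(\gamma^4)}$, from one statement about kernels with a group symmetry. Our purpose is to give a simpler proof of that statement.

\subsection{Equality kernels and the main theorem}

Let a group $\Gamma$ act on sets $X$ and $Y$. We use the terminology of \cite{Car}.

\begin{definition}[Equality kernel]
A function $B:X\times Y\to\{0,1\}$ is an \emph{equality kernel} if, for some set $\Lambda$, symbol $\bot\notin\Lambda$ and maps $\phi:X\to\Lambda\cup\{\bot\}$, $\psi:Y\to\Lambda\cup\{\bot\}$, its support is $\{(x,y):\phi(x)=\psi(y)\in\Lambda\}$. It is \emph{equivariant} if $B(tx,ty)=B(x,y)$ for all $t\in\Gamma$.
\end{definition}

\begin{definition}[Equivariant factorization]
A \emph{$\gamma$-factorization} of a kernel $K$ on $X\times Y$ is an expression $K(x,y)=\langle u_x,v_y\rangle$, with vectors in a real Hilbert space satisfying $\|u_x\|\le1$ and $\|v_y\|\le\gamma$. It is \emph{equivariant} if some orthogonal representation $R$ of $\Gamma$ satisfies $u_{tx}=R_tu_x$ and $v_{ty}=R_tv_y$ for all $t,x,y$.
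\end{definition}

Note that an equivariant factorization forces $K(tx,ty)=K(x,y)$.

\begin{theorem}[Equivariant decomposition]
\label{thm:main}
Suppose that $\Gamma$ acts freely on $X$ and $Y$, and that $K:X\times Y\to\Z$ has an equivariant $\gamma$-factorization. Then there are equivariant equality kernels $B_i$ and signs $\sigma_i\in\{-1,1\}$ with
$$
K=\sum_{i=1}^L\sigma_iB_i,\qquad L\le 2^{400\gamma^4}.
$$
\end{theorem}

This is \cite[Theorem~1.4]{Car}, with an explicit constant and without the hypothesis that $Y/\Gamma$ is finite.

\subsection{The trivial action: matrices}

Write $\|A\|_{\gamma_2}$ for the infimum of those $\gamma$ for which $A$ has a $\gamma$-factorization. Taking $\Gamma$ to be trivial gives the following.

\begin{corollary}[Integer matrices]
\label{cor:matrix}
An integer matrix $A$, finite or infinite, with $\|A\|_{\gamma_2}\le\gamma$ is a signed sum of at most $2^{400\gamma^4}$ blocky matrices.
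\end{corollary}

\subsection{The regular action: groups}

For a locally compact group $G$, the algebra $B(G)$ consists of the functions $f(x)=\langle\pi(x)\xi,\eta\rangle$, where $\pi$ is a strongly continuous unitary representation. The norm $\|f\|_{B(G)}$ is the infimum of $\|\xi\|\|\eta\|$ over all such expressions.

\begin{theorem}[Non-abelian idempotent theorem]
\label{thm:group}
If $f\in B(G)$ is integer-valued and $\|f\|_{B(G)}\le\gamma$, then
$$
f=\sum_{i=1}^L\sigma_i\1_{a_iH_i},\qquad L\le2^{400\gamma^4},
$$
for some signs $\sigma_i$, elements $a_i\in G$ and open subgroups $H_i$. The list $H_1,\dots,H_L$ can be taken to contain at most $2\gamma^2$ distinct subgroups.
\end{theorem}

Apart from its last sentence, this is \cite[Theorem~1.6]{Car}. The last sentence addresses the question, raised in \cite[Section~10]{Car}, of controlling the number of distinct subgroups.

\subsection{Proof strategy}

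The earlier proofs split the given kernel repeatedly and keep track of the resulting tree of kernels. We work instead with all integer-valued functions on $X$ that are well approximated by a short vector, and call such a function an \emph{atom} if it is not a sum of two shorter ones. Every column is then a sum of few atoms, directly from the definition (Section~\ref{sec:atoms}). The real work is to show that few atoms are nonzero at a given row. There are three steps.

\begin{enumerate}[label=(\arabic*)]
\item \textbf{Finding a crowded ball.} Given many vectors, some ball contains far more of them than any slightly smaller ball does. The corresponding functions mostly agree at each row, because the dissenting ones fit into two smaller balls (Section~\ref{sec:ball}).

\item \textbf{Averaging.} The average of these vectors splits one of the functions into two shorter ones, so the functions cannot all have been atoms (Section~\ref{sec:split}).

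\item \textbf{Using atoms as labels.} Label each column by the atoms that sum to it, and each row by the atoms that are positive there. Comparing labels gives the equality kernels. The group enters only at this point (Section~\ref{sec:kernels}).
\end{enumerate}

These four sections prove Theorem~\ref{thm:main} without appeal to any outside result. Sections~\ref{sec:matrix} and~\ref{sec:group} give the applications. Section~\ref{sec:comparison} records which ideas come from earlier work, in particular from \cite{GH,BGHJN,Car}.

\section{Integer functions and atoms}
\label{sec:atoms}

Fix a set $X$ and vectors $(u_x)_{x\in X}$ of norm at most $1$ in a real Hilbert space $\cH$. Each $v\in\cH$ defines a function $\wt v(x):=\langle u_x,v\rangle$ on $X$, and $\|\wt v\|_\infty\le\|v\|$.

\begin{definition}[Witnesses and atoms]
For an integer $k\ge1$, put $\epsilon_k=16^{-k}$. Let $V_k$ be the set of functions $f:X\to\Z$ for which some $v\in\cH$, called a \emph{witness}, satisfies
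$$
2\|v\|^2<k+1,\qquad \|f-\wt v\|_\infty\le\epsilon_k .
$$
An \emph{atom of level $k$} is a member of $V_k$ that cannot be written as $g+h$ with $g\in V_a$, $h\in V_b$, $a,b\ge1$ and $a+b\le k$.
\end{definition}

A witness $v$ for $f\in V_k$ has $\|v\|^2<k$, and determines $f$ by rounding. As $f$ is integer-valued and $\|f\|_\infty<\sqrt k+1$, we also have $\|f\|_\infty\le k$.

\begin{lemma}[Decomposition into atoms]
\label{lem:generate}
Every $f\in V_n$ is a sum of at most $n$ atoms of level at most $n$.
\end{lemma}

\begin{proof}
Use induction on $n$. Either $f$ is an atom of level $n$, or $f\in V_a+V_b$ with $a,b\ge1$ and $a+b\le n$. In the second case the inductive hypothesis writes $f$ as a sum of at most $a+b$ atoms of level below $n$.
\end{proof}

\section{From a crowded ball to near-constant rows}
\label{sec:ball}

We now carry out step (1). The only geometry needed is that a cap of a ball lies in a smaller ball.

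\begin{lemma}[Near constancy]
\label{lem:ball}
Let $k$ and $M$ be positive integers, and let $F\subseteq V_k$ have more than $M^{16k}$ members. Then there are a function $g:X\to\Z$ and a finite nonempty set $S\subseteq F\setminus\{g\}$ such that
$$
|\{f\in S:f(x)\ne g(x)\}|\le\frac2M|S|\qquad\text{for every }x\in X.
$$
\end{lemma}

\begin{proof}
We may assume that $F$ is finite. Choose a witness $v_f$ for each $f\in F$; these vectors are distinct. Let $N_j$ be the largest number of them lying in one closed ball of squared radius $j/16$. Then $N_0=1$ and $N_{16k}=|F|>M^{16k}$, so $N_j>MN_{j-1}$ for some $j\ge1$.

Take a ball of squared radius $j/16$ containing $N_j$ of the witnesses, and let $z$ be its centre. Let $g(x)$ be an integer nearest to $\wt z(x)$, and let $S$ consist of those $f\in F\setminus\{g\}$ whose witness is in the ball. Then $|S|\ge N_j-1\ge MN_{j-1}\ge1$.

Fix $x$. If $f\in S$ and $f(x)\ne g(x)$, then $|f(x)-\wt z(x)|\ge1/2$, and hence $|\langle u_x,v_f-z\rangle|\ge1/2-\epsilon_k\ge1/4$. Writing $s$ for the sign of this inner product, we get
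$$
\Big\|v_f-z-\frac s4u_x\Big\|^2
=\|v_f-z\|^2-\frac12|\langle u_x,v_f-z\rangle|+\frac{\|u_x\|^2}{16}
\le\frac j{16}-\frac18+\frac1{16}=\frac{j-1}{16}.
$$
So every such $v_f$ lies in one of the two balls of squared radius $(j-1)/16$ centred at $z\pm u_x/4$. There are therefore at most $2N_{j-1}\le2|S|/M$ such functions $f$.
\end{proof}

\section{The splitting argument}
\label{sec:split}

For step (2), we show that the function $g$ just found can be split off from a member of $S$.

\begin{lemma}[Few atoms meet a row]
\label{lem:few}
For each $x_0\in X$ and $k\ge1$, at most $2^{96k^2}$ atoms of level $k$ are nonzero at $x_0$.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:ball} with $M=64^k$ to the set of these atoms, obtaining $g$ and $S$. Since $2/M<1$, at each point $g$ agrees with some member of $S$. Thus $\|g\|_\infty\le k$ and $g(x_0)\ne0$.

Choose witnesses $v_f$ for $f\in S$, and let $w$ be their average. At any point, the average of $|f-g|$ over $f\in S$ is at most $(2/M)\cdot2k\le\epsilon_k$. Hence
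$$
\|g-\wt w\|_\infty\le2\epsilon_k .
$$
The numbers $\langle v_f-w,w\rangle$ have average zero, so we can fix $f\in S$ with $\langle v_f-w,w\rangle\ge0$. Put $h=f-g$ and $w'=v_f-w$. Then
$$
\|h-\wt{w'}\|_\infty\le3\epsilon_k,\qquad \|w\|^2+\|w'\|^2\le\|v_f\|^2 .
$$

Both $g$ and $h$ are nonzero integer-valued functions, the latter because $g\notin S$. So $w$ and $w'$ each have norm at least $1-3\epsilon_k>1/\sqrt2$. The integers $a=\lfloor2\|w\|^2\rfloor$ and $b=\lfloor2\|w'\|^2\rfloor$ are therefore positive, and $a+b\le\lfloor2\|v_f\|^2\rfloor\le k$. In particular $a,b<k$, which gives $3\epsilon_k\le\min\{\epsilon_a,\epsilon_b\}$. Thus $w$ witnesses $g\in V_a$ and $w'$ witnesses $h\in V_b$. This contradicts the fact that $f=g+h$ is an atom of level $k$.
\end{proof}

Let $P_n$ denote the set of atoms of level at most $n$. Summing over the levels, and recalling that $\|p\|_\infty\le n$ for $p\in P_n$, we obtain
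\begin{equation}
\label{eq:mass}
\sum_{p\in P_n}|p(x)|\le D_n:=n^22^{96n^2}\qquad\text{for every }x\in X.
\end{equation}

\section{From atoms to equivariant equality kernels}
\label{sec:kernels}

Suppose now that $\Gamma$ acts on $X$ and that $u_{tx}=R_tu_x$ for an orthogonal representation $R$. Let $\Gamma$ act on functions by $(tf)(x)=f(t^{-1}x)$. Since $\wt{R_tv}=t\wt v$, each $V_k$ is invariant under $\Gamma$, and clearly also under negation. These symmetries respect sums, so they preserve $P_n$ as well.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K\ne0$, so that $\gamma\ge1$. Put $n=\lfloor2\gamma^2\rfloor$, $P=P_n$ and $D=D_n$.

\emph{Column labels.} Each column $K(\cdot,y)=\wt{v_y}$ belongs to $V_n$. As $0$ is an atom of level $1$, Lemma~\ref{lem:generate} lets us write
\begin{equation}
\label{eq:columns}
K(\cdot,y)=\psi_1(y)+\dots+\psi_n(y),\qquad\psi_j(y)\in P.
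\end{equation}
Make this choice for one $y$ in each orbit, and extend it by $\psi_j(ty)=t\psi_j(y)$. The extension is well defined because the action is free. Since $K(\cdot,ty)=tK(\cdot,y)$, equation \eqref{eq:columns} holds for all $y$.

\emph{Row labels.} By \eqref{eq:mass}, for each $x$ there is a list $\phi_1(x),\dots,\phi_D(x)$ in $P\cup\{\bot\}$ in which every $p\in P$ occurs exactly $\max\{p(x),0\}$ times. Again choose the list for one $x$ in each orbit, and use freeness to extend it by $\phi_i(tx)=t\phi_i(x)$, where $t\bot=\bot$. The multiplicities remain correct because $(tp)(tx)=p(x)$. As $P=-P$, we have
\begin{equation}
\label{eq:rows}
p(x)=\sum_{i=1}^D\big(\1[\phi_i(x)=p]-\1[\phi_i(x)=-p]\big)\qquad(p\in P,\ x\in X).
\end{equation}

Substituting \eqref{eq:rows} into \eqref{eq:columns} gives
$$
K(x,y)=\sum_{j=1}^n\sum_{i=1}^D\big(\1[\phi_i(x)=\psi_j(y)]-\1[\phi_i(x)=-\psi_j(y)]\big).
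$$
Each indicator is an equality kernel with label set $P$, and is equivariant because $\phi_i$ and $\pm\psi_j$ commute with the action. The number of terms is $2nD\le2^{100n^2}\le2^{400\gamma^4}$.
\end{proof}

\section{Matrix consequences}
\label{sec:matrix}

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
An equality kernel is blocky, its rectangles being $\phi^{-1}(\lambda)\times\psi^{-1}(\lambda)$ for $\lambda\in\Lambda$. Choose $\gamma'>\gamma$ so close to $\gamma$ that $2^{400\gamma'^4}$ and $2^{400\gamma^4}$ have the same integer part. Then $A$ has a $\gamma'$-factorization, and Theorem~\ref{thm:main} applies with $\Gamma$ trivial.
\end{proof}

\section{The regular group action}
\label{sec:group}

When $X$ is a group, \eqref{eq:mass} says that each atom is supported on few cosets of its stabilizer. One subgroup per atom will therefore suffice.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
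We may assume that $f\ne0$, so that $\gamma\ge1$. Put $n=\lfloor2\gamma^2\rfloor$, and write $f(x)=\langle\pi(x)\xi,\eta\rangle$ with $\|\eta\|=1$ and $2\|\xi\|^2<n+1$. Since $f$ is real, we may replace the inner product by its real part and regard $\pi$ as an orthogonal representation.

Take $X=G$ and $u_x=\pi(x^{-1})\eta$, and let $t\in G$ act on $X$ by $x\mapsto xt^{-1}$. This is the setting of Section~\ref{sec:kernels} with $R=\pi$, so $P_n$ is invariant under the translations $(tp)(x)=p(xt)$. Also $f=\wt\xi\in V_n$, so $f$ is a sum of at most $n$ members of $P_n$.

Let $p$ be one of them, with witness $v$, and let $H=\{t\in G:tp=p\}$. For all $t$ near the identity $e$, strong continuity gives
$$
\|tp-p\|_\infty\le\|\pi(t)v-v\|+\tfrac18<1,
$$
and hence $tp=p$. So the subgroup $H$ is open. On a coset $aH$, the function $p$ takes the constant value $p(a)=(ap)(e)$. Distinct cosets give distinct translates $ap\in P_n$, so \eqref{eq:mass} yields
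$$
\sum_{aH\in G/H}|p(a)|\le\sum_{q\in P_n}|q(e)|\le D_n .
$$
Thus $p$ is a signed sum of at most $D_n$ indicators of cosets of $H$. Adding over the atoms, we use at most $n\le2\gamma^2$ subgroups and at most $nD_n\le2^{400\gamma^4}$ cosets.
\end{proof}

\section{Abelian consequences, and a comparison with earlier proofs}
\label{sec:comparison}

If $\mu$ is an idempotent measure on a locally compact abelian group, then $\widehat\mu$ is a Boolean function in the Fourier--Stieltjes algebra of the dual group, with norm at most $\|\mu\|$. By Theorem~\ref{thm:group} it is a signed sum of at most $2^{400\|\mu\|^4}$ indicators of open cosets, which recovers \cite[Corollary~1.7]{Car}.

We close by setting the argument beside its predecessors. Our description of \cite{BGHJN} relies on the account in \cite{Car}.

\begin{itemize}
\item Lemma~\ref{lem:ball} plays the role of the near-constancy statement of Goh and Hatami \cite[Proposition~3.1]{GH}, whose conclusion resembles the good sets of Malliaris and Shelah \cite{MS}. In \cite[Sections~3--5]{Car} the required form is reached by introducing weighted mistake trees, bounding their depth with a martingale, and inducting on that depth. Here one pigeonhole argument on balls does all of this. The move from $z$ to $z\pm u_x/4$ is the classical perceptron update \cite{Novikoff}, and the perceptron analysis is also behind the dimension bounds in \cite{GH}.

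\item Lemma~\ref{lem:few} is a streamlined version of a known split. Subtracting an average of near-constant columns is due to Goh and Hatami \cite{GH}. Making both parts shorter is due to \cite{BGHJN}, and is used in \cite[Lemma~6.2]{Car}. Discarding $g$ before averaging lets us treat the two parts alike, so no variance estimate is needed. Both parts become shorter because neither rounds to zero, a device that also appears for the Fourier algebra norm in \cite[Section~3]{OSW}. Induction over almost integer-valued functions comes from Green and Sanders \cite{GS}. A qualitative ancestor of the split is the use of weak limits by It\^o and Amemiya \cite{IA} and by Host \cite{Host}.

\item The main change in organization is the use of atoms. They depend only on the vectors $u_x$, so they inherit every symmetry of those vectors. This replaces the weak-compactness argument, the orbit-by-orbit loop and the recursion on kernels in \cite[Section~7]{Car}. The loop was the only reason to assume that $Y/\Gamma$ is finite. Our row labels are a closed form of the greedy subtraction in \cite[Lemma~4.1]{GH}, and extending choices from orbit representatives follows \cite[Lemma~2.3]{Car}.

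\item We do not improve the exponent $4$. For $\mathbb F_2^n$, Sanders's bound $\exp(\gamma^{3+o(1)})$ \cite{SandersF2} is still better. For abelian groups, Green and Sanders \cite{GS} use only $O(\gamma)$ distinct subgroups, at the price of doubly exponentially many cosets. We do not know whether the $2\gamma^2$ in Theorem~\ref{thm:group} can be reduced to $O(\gamma)$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BGHJN} Beke, Goh, Hatami, Jaffe and Naylor, preprint on idempotent Schur multipliers, 2026, as cited in \cite{Car}.

\bibitem{Car} G. Carenini, \emph{Blocky matrices and group idempotents}, arXiv preprint, September 2026; also ECCC Report TR26-153.

\bibitem{Cohen} P. J. Cohen, \emph{On a conjecture of Littlewood and idempotent measures}, Amer. J. Math. 82 (1960), 191--212.

\bibitem{GH} M. K. Goh and H. Hatami, \emph{Block complexity and idempotent Schur multipliers}, arXiv:2506.21752.

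\bibitem{GS} B. Green and T. Sanders, \emph{A quantitative version of the idempotent theorem in harmonic analysis}, Ann. of Math. 168 (2008), 1025--1054.

\bibitem{Host} B. Host, \emph{Le th\'eor\`eme des idempotents dans $B(G)$}, Bull. Soc. Math. France 114 (1986), 215--223.

\bibitem{IA} T. It\^o and I. Amemiya, \emph{A simple proof of the theorem of P. J. Cohen}, Bull. Amer. Math. Soc. 70 (1964), 774--776.

\bibitem{MS} M. Malliaris and S. Shelah, \emph{Regularity lemmas for stable graphs}, Trans. Amer. Math. Soc. 366 (2014), 1551--1585.

\bibitem{Novikoff} A. B. J. Novikoff, \emph{On convergence proofs on perceptrons}, Proc. Sympos. Math. Theory of Automata (1962), 615--622.

\bibitem{OSW} P. Ohrysko, T. Sanders and M. Wojciechowski, \emph{Wiener--Pitt sets for compact Boolean groups}, arXiv:2612.03824.

\bibitem{SandersNA} T. Sanders, \emph{A quantitative version of the non-abelian idempotent theorem}, Geom. Funct. Anal. 21 (2011), 141--221.

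\bibitem{SandersF2} T. Sanders, \emph{Boolean functions with small spectral norm, revisited}, Math. Proc. Cambridge Philos. Soc. 167 (2019), 335--344.

\end{thebibliography}

\end{document}
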